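\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}\newcommand{\fz}{\mathfrak z}
\newcommand{\ff}{\mathfrak f}\newcommand{\fr}{\mathfrak r}
\newcommand{\fc}{\mathfrak c}\newcommand{\tf}{\tilde{\mathfrak f}}
\newcommand{\cY}{\mathcal Y}\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}\newcommand{\CC}{\mathbb C}
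\newcommand{\sd}{\mathsf d}\newcommand{\st}{\mathsf t}
\newcommand{\ot}{\otimes}\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title{A Short Proof of the Drinfeld J Presentation\\ of Twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belliard and Regelskis stated that the twisted half-loop algebra of a simple complex Lie algebra of rank at least two has a unique homogeneous coideal quantization, and gave its defining relations. We give a short proof for all involutions, including the trivial one, for which the original proof is an outline. Flatness follows from a sign supplied by an anti-automorphism of the Yangian. One Casimir identity bounds the degrees of the relations and removes their linear terms. The coefficients are then read off from a few components of the coproduct, and the other components need no checking.
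\end{abstract}

\section{Introduction}\label{S:1}

Drinfeld \cite{Dri85} introduced the Yangian $\cY(\fg)$ of a simple complex Lie algebra $\fg$ as the homogeneous quantization of the Lie bi-algebra $\fg[u]$. In his J presentation the generators form two copies of $\fg$, and the essential relations equate Lie polynomials in the generators with symmetrized cubics.

Integrable models with a boundary \cite{Che84,Skl88} lead to coideal subalgebras of $\cY(\fg)$, called twisted Yangians. Olshanskii \cite{Ols92} first constructed such algebras in $R$-matrix form. Delius, MacKay and Short \cite{DMS01,Mac02} found generators for arbitrary symmetric pairs in the J presentation. Belliard and Cramp\'e \cite{BC12} formulated the corresponding quantization problem and solved it for $\mathfrak{sl}_2$.

For rank at least two the answer is given by Belliard and Regelskis \cite[Theorems~5.5 and~5.6]{BR17}. For each involution $\theta$ of $\fg$, the twisted half-loop algebra $\fg[u]^\theta$ has a unique homogeneous quantization. Its defining relations have degrees two and three if $\theta\ne\id$, and degree four if $\theta=\id$. Their proof obtains the classical presentation by several inductions on structure constants, and then expands the co-action of each quantum relation term by term. For $\theta=\id$ three components of this expansion are compared, and the others are left unchecked.

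The closest later work is Lu's classification of twisted Yangians as coideal subalgebras \cite{Lu26}. It proves flatness and uniqueness without quantum relations. Flatness is derived there from Kac's realization of twisted loop algebras and the weights of the affine Serre relations. Finite presentations in split and quasi-split types are obtained in \cite{Lu25,HL26,Lu26}; for the relations of the remaining pairs, \cite{Lu26} refers to \cite{BR17}.

We prove both theorems of \cite{BR17}, with their explicit coefficients. They are Theorems~\ref{T:A} and~\ref{T:B} below. The proof rests on three observations.
\begin{enumerate}
\item A failure of flatness would produce a non-zero element of the $(-1)$-eigenspace of $\theta$ in $\fg[u]$. An anti-automorphism of $\cY(\fg)$ fixes that eigenspace and negates every Lie polynomial in the generators of the twisted Yangian. This excludes the failure, without any knowledge of the relations and without Kac--Moody theory.
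\item The Casimir operator of $\fg^\theta$ acts on the minimal classical relations of degree $n$ by a scalar proportional to $n$. This bounds $n$, which replaces the inductions of \cite{BR17}. It also shows that the quantum relations have no linear terms.
\item Flatness guarantees that each classical relation has a quantum correction. To identify the correction it is enough to look at those components of the coproduct that are easiest to compute. This replaces the term-by-term expansions.
\end{enumerate}

Several ingredients are not ours. The generators, the co-actions and the coefficients come from \cite{DMS01,Mac02,BR17}, and for $\theta=\id$ we evaluate the three components chosen in \cite[Section~7.6]{BR17}. Lemma~\ref{L:prim}, its use at the first failure of flatness, and the uniqueness argument with its central parameter are in \cite{Lu26}; see also \cite{GWX25} for the untwisted case. The Casimir identity is a case of the Laplacian formula of Kostant, Garland and Lepowsky \cite{Kos61,GL76}, stated for symmetric pairs in \cite[Proposition~3.1]{MP07}. Everything we need from these sources on twisted algebras is proved below. Apart from textbook Lie theory, we assume only Drinfeld's theorem on the untwisted Yangian (Theorem~\ref{T:Dr}).

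Section~\ref{S:2} fixes notation. Sections~\ref{S:3} and~\ref{S:4} describe the twisted half-loop algebra and its Lie coideal structure. The theorems are stated in Section~\ref{S:5} and illustrated for $\mathfrak{sl}_3$ in Section~\ref{S:6}. The proofs are collected in Section~\ref{S:7}.

\section{Definitions and preliminaries}\label{S:2}

\subsection{Lie algebra}

Let $\fg$ be a finite-dimensional simple complex Lie algebra of rank at least two, with a non-zero invariant form $(\,,)$. Rescaling the form amounts to rescaling $\hbar$ in all that follows, so we take it to be a positive multiple of the Killing form. Let $\{x_a\}$ and $\{x^a\}$ be dual bases. Repeated indices are summed. Put
\[
[x_a,x_b]=\al_{ab}^{c}x_c,\qquad [x_a,x^b]=\al_a^{bc}x_c,\qquad
\Omega_\fg=x^a\ot x_a,\qquad C_\fg=x^ax_a ,
\]
and let $\fc>0$ be the eigenvalue of $C_\fg$ on $\fg$. The squared length of a long root is $\fc/h^\vee$, and the dual Coxeter number $h^\vee$ is at least $3$. Hence
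\begin{equation}\label{root}
(\gamma,\gamma)\le \fc/3\qquad\text{for every root }\gamma .
\end{equation}

Round brackets around three indices denote the sum over their three cyclic permutations, and $\Sym$ denotes the average over all permutations of the indices shown. In an associative algebra, $\{a_1,\dots,a_m\}$ is the average of the $m!$ products of $a_1,\dots,a_m$. With this normalization,
\begin{equation}\label{tens}
[a\ot b,a'\ot b']=[a,a']\ot\{b,b'\}+\{a,a'\}\ot[b,b'] .
\end{equation}
For any Lie algebra $\mathfrak a$, symmetrization is an isomorphism of coalgebras $S(\mathfrak a)\to U(\mathfrak a)$. We use it to identify the two, and say that $S^m(\mathfrak a)$ has \emph{PBW degree} $m$. In any bi-algebra we write $\Delta'z=\Delta z-z\ot1-1\ot z$.

\subsection{Symmetric pair decomposition}

Let $\theta$ be an automorphism of $\fg$ with $\theta^2=\id$. Let $\fh$ and $\fm$ be its eigenspaces for $+1$ and $-1$, and let $\fz$ be the centre of $\fh$. To treat all cases together, set
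\[
(V,\sd)=(\fm,1)\quad\text{if }\theta\ne\id,\qquad\qquad (V,\sd)=(\fg,2)\quad\text{if }\theta=\id .
\]
Choose a basis $\{X_\al\}$ of $\fh$ in which each vector lies in a simple ideal or in $\fz$, and a basis $\{Y_p\}$ of $\fm$. Denote the dual bases by $\{X^\al\}$ and $\{Y^p\}$. Put $\kappa^{pq}=(Y^p,Y^q)$ and
\begin{gather*}
[Y_p,Y_q]=w_{pq}^{\al}X_\al,\qquad [X_\al,Y_p]=g_{\al p}^{q}Y_q=-g_{p\al}^{q}Y_q,\\
[X_\al,X^\beta]=f_\al^{\beta\gamma}X_\gamma,\qquad [Y_p,X^\al]=g_p^{\al q}Y_q,\qquad [X_\al,Y^p]=w_\al^{pq}Y_q .
\end{gather*}
Write $\Omega_\fg=\Omega_\fh+\Omega_\fm$ and $C_\fh=X^\al X_\al$. We denote by $C$ the action of $C_\fh$ on an $\fh$-module; on algebras, $\fh$ acts by commutators. All $\fh$-modules below are sums of finite-dimensional irreducible ones.

For $y\in V$ let $\st(y)=[y\ot1,\Omega_\fh]$ and $\st'(y)=[1\ot y,\Omega_\fh]$. The invariance of $\Omega_\fg$ gives $\st'=-\st$ if $\theta=\id$. If $\theta\neq\id$, it gives
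\begin{equation}\label{inv}
[y\ot1,\Omega_\fm]=-\st'(y),\qquad [1\ot y,\Omega_\fm]=-\st(y).
\end{equation}

Suppose that $\theta\ne\id$. Applying the Lie bracket to \eqref{inv} shows that $C=\fc-C$ on $\fm$. For $X\in\fh$, the numbers $(CX,X)$ and $((\fc-C)X,X)$ are the traces of $(\ad X)^2$ on $\fh$ and on $\fm$. The action of $\fh$ on $\fm$ is faithful, since its kernel is an ideal of $\fg$. Taking $X$ semisimple with real eigenvalues, we find that $CX_\al=\fc_{(\al)}X_\al$ with $0\le\fc_{(\al)}<\fc$. Thus, with $\bar\fc_{(\al)}=\fc-\fc_{(\al)}$,
\begin{equation}\label{contr}
[[y,Y^p],Y_p]=\tfrac12\fc\,y\quad(y\in\fm),\qquad [[X_\al,Y^p],Y_p]=\bar\fc_{(\al)}X_\al .
\end{equation}
For every $\theta$, including $\theta=\id$, we conclude that
\begin{equation}\label{eig}
C=\tfrac12\sd\fc\ \text{ on }V,\qquad\text{and the eigenvalues of $C$ on $\fg$ are less than }\sd\fc .
\end{equation}

We also use the following standard fact for $\theta\neq\id$ \cite[Chapter~VIII]{Hel78}. Either $\fz=0$ and $\fm$ is irreducible, or $\dim\fz=1$ and $\fm$ is the sum of two irreducible modules on which $\fz$ acts by opposite non-zero characters. By Schur's lemma,
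\begin{equation}\label{schur}
\End_\fh(\fm)=\CC\,\id\oplus\ad\fz .
\end{equation}

\section{Twisted half-loop Lie algebras}\label{S:3}

Grade $\fg[u]$ by $\deg u=1$, and let $\hat\theta(xu^n)=\theta(x)(-u)^n$. The eigenspaces of $\hat\theta$ for $+1$ and $-1$ are
\[
\cH=\fh[u^2]\oplus u\fm[u^2],\qquad \cM=\fm[u^2]\oplus u\fh[u^2].
\]
The subalgebra $\cH$ is the \emph{twisted half-loop algebra} $\fg[u]^\theta$.

Let $\ff$ be the free Lie algebra on a copy $B(V)$ of $V$ placed in degree $\sd$, and let $\tf=\fh\ltimes\ff$. The homomorphism
\[
\pi\colon\tf\to\cH,\qquad X\mapsto X,\quad B(y)\mapsto yu^{\sd},
\]
is surjective, by \eqref{contr} if $\theta\neq\id$ and by $[\fg,\fg]=\fg$ if $\theta=\id$. Its kernel $\fr=\bigoplus_{n\ge2\sd}\fr_n$ is contained in $\ff$.

The lowest components of $\fr$ have explicit spanning sets. If $\theta\ne\id$, define for arbitrary arrays $P_{pq}$ and $P_{pqr}$
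\[
P_{\langle pq\rangle}=P_{pq}+\sum_\al\bar\fc_{(\al)}^{-1}w_{pq}^{\al}w_\al^{rs}P_{rs},\qquad
P_{\langle pqr\rangle}=P_{pqr}+2\fc^{-1}\kappa^{tv}w_{pq}^{\al}g_{r\al}^{s}P_{stv}.
\]
Take $B_{pq}=[B(Y_p),B(Y_q)]$ and $B_{pqr}=[B_{pq},B(Y_r)]$. By \eqref{contr}, the maps
\[
X_\al u^2\mapsto-\bar\fc_{(\al)}^{-1}w_\al^{rs}B_{rs},\qquad Y_su^3\mapsto2\fc^{-1}\kappa^{tv}B_{stv}
\]
are right inverses of $\pi$. They define projections of $\ff_2$ and $\ff_3$ onto $\fr_2$ and $\fr_3$, which send $B_{pq}$ to $B_{\langle pq\rangle}$ and $B_{pqr}$ to $B_{\langle pqr\rangle}$. So these elements span $\fr_2$ and $\fr_3$.

If $\theta=\id$, then $\fr_4$ is the kernel of the bracket $\Lambda^2\fg\to\fg$. Since $H_2(\fg)=0$, it is spanned by
\[
\rho_{abc}=\al_{(ab}^{d}[B(x_{c)}),B(x_d)] .
\]

\begin{Proposition}\label{P:cl}\leavevmode
\begin{enumerate}
\item[\rm(a)] If $\rho\in\fr_n$, then $C\rho-\frac12n\fc\,\rho\in[\ff,\fr]$.
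\item[\rm(b)] The ideal $\fr$ is generated by $\fr_2$ and $\fr_3$ if $\theta\ne\id$, and by $\fr_4$ if $\theta=\id$.
\end{enumerate}
\end{Proposition}

Part (b) is the classical presentation of \cite[Propositions~3.2 and~3.3]{BR17}. The proof is in Section~\ref{S:cl}.

\section{Lie bi-algebras and coideals}\label{S:4}

Identify $\fg[u]\ot\fg[u]$ with $(\fg\ot\fg)[u_1,u_2]$. The cocommutator of $\fg[u]$ is
\[
\delta(xu^n)=\frac{u_1^n-u_2^n}{u_1-u_2}\,[x\ot1,\Omega_\fg].
\]
It satisfies $\delta\hat\theta=-(\hat\theta\ot\hat\theta)\delta$. Therefore its restriction to $\cH$ is $\tau-\tau^{21}$ for a unique map $\tau\colon\cH\to\cM\ot\cH$. This map is the \emph{left Lie coideal structure} of \cite{BC12,BR17}. It vanishes on $\fh$, and $\tau(yu^\sd)=u_1^{\sd-1}\st(y)$ for $y\in V$.

\section{Twisted Yangians as quantizations of Lie coideals}\label{S:5}

\subsection{The Yangian and its coideal subalgebras}

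We work with non-negatively graded $\CC[\hbar]$-algebras, where $\deg\hbar=1$, and take their tensor products over $\CC[\hbar]$. The topological algebras of \cite{BR17} are the $\hbar$-adic completions of these. A bar over an element denotes its reduction modulo $\hbar$.

\begin{Theorem}[Drinfeld \cite{Dri85}; see also \cite{Lev93,GWX25}]\label{T:Dr}
The Lie bi-algebra $(\fg[u],\delta)$ has a homogeneous quantization $\cY=\cY(\fg)$, unique up to a graded isomorphism that is the identity modulo $\hbar$. It is a graded Hopf algebra, free over $\CC[\hbar]$, with $\cY/\hbar\cY=U(\fg[u])$. It is generated by lifts $x$ and $\cJ(x)$ of $x$ and $xu$, linear in $x\in\fg$, with the defining relations
\begin{gather*}
xy-yx=[x,y],\qquad [x,\cJ(y)]=\cJ([x,y]),\qquad
\al_{(ab}^{d}[\cJ(x_{c)}),\cJ(x_d)]=\tfrac14\hbar^2\cA_{abc}^{ijk}\{x_i,x_j,x_k\},\\
[[\cJ(x_a),\cJ(x_b)],\cJ([x_c,x_d])]+(ab\leftrightarrow cd)
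=\tfrac14\hbar^2\big(\al_{cd}^{e}\cA_{abe}^{ijk}+\al_{ab}^{e}\cA_{cde}^{ijk}\big)\{x_i,x_j,\cJ(x_k)\},
\end{gather*}
where $\cA_{abc}^{ijk}=([x_a,x^i],[[x_b,x^j],[x_c,x^k]])$. The coproduct is
\[
\Delta'x=0,\qquad \Delta'\cJ(x)=\tfrac12\hbar[x\ot1,\Omega_\fg].
\]
For $s\in\CC$, the map $\varkappa_s\colon x\mapsto x$, $\cJ(x)\mapsto\cJ(x)+s\hbar x$ is a Hopf algebra automorphism.
\end{Theorem}

By the uniqueness in this theorem, we may take $\cY$ as the ambient Hopf algebra in \cite[Definition~5.3]{BR17}. Identifying a coideal subalgebra with its image, we obtain the following definition.

\begin{Definition}\label{D:q}
A \emph{homogeneous quantization} of $(\cH,\tau)$ is a graded $\CC[\hbar]$-subalgebra $\cT\subset\cY$ such that:
\begin{enumerate}
\item[1)] $\Delta(\cT)\subset\cY\ot\cT$;
\item[2)] the inclusion induces an isomorphism of $\cT/\hbar\cT$ onto $U(\cH)\subset U(\fg[u])$;
\item[3)] if $Z\in\cT$ lifts $x\in\cH$, then the reduction of $\hbar^{-1}\Delta'Z$ differs from $\tau(x)$ by a symmetric element of $U(\cH)\ot U(\cH)$.
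\end{enumerate}
The co-action is the restriction of $\Delta$. An \emph{isomorphism} of quantizations is a graded algebra isomorphism $\eta\colon\cT\to\cT'$ with $\Delta\eta=(\varkappa_s\ot\eta)\Delta$ for some $s\in\CC$.
\end{Definition}

Such a $\cT$ is free over $\CC[\hbar]$, being a graded submodule of $\cY$.

\subsection{Twisted Yangians in Drinfeld J presentation}

\begin{Theorem}[{\cite[Theorem~5.5]{BR17}}]\label{T:A}
Let $\theta\ne\id$. Up to isomorphism, $(\cH,\tau)$ has exactly one homogeneous quantization. It has generators $X$ of degree $0$ and $\cB(y)$ of degree $1$, linear in $X\in\fh$ and $y\in\fm$. With $\cB_{pq}=[\cB(Y_p),\cB(Y_q)]$ and $\cB_{pqr}=[\cB_{pq},\cB(Y_r)]$, its defining relations are
\begin{gather}
XX'-X'X=[X,X'],\qquad [X,\cB(y)]=\cB([X,y]),\label{A1}\\
\cB_{\langle pq\rangle}=\hbar^2\Lambda_{pq}^{\la\mu\nu}\{X_\la,X_\mu,X_\nu\},\qquad
\cB_{\langle pqr\rangle}=\hbar^2\Upsilon_{pqr}^{\la\mu v}\{X_\la,X_\mu,\cB(Y_v)\}.\label{A2}
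\end{gather}
Here $\Lambda_{pq}^{\la\mu\nu}=\frac13P_{\langle pq\rangle}^{\la\mu\nu}$ and $\Upsilon_{pqr}^{\la\mu v}=P_{\langle pqr\rangle}^{\la\mu v}$, where
\begin{equation}\label{A3}
P_{pq}^{\la\mu\nu}=g_p^{\mu t}g_q^{\la s}w_{ts}^{\nu},\qquad
P_{pqr}^{\la\mu v}=\Sym_{\la\mu}\big(w_{st}^{\al}g_p^{\la s}g_q^{\mu t}g_{\al r}^{v}
+w_{pq}^{\al}f_\al^{\la\beta}g_r^{\mu s}g_{\beta s}^{v}\big).
\end{equation}
The embedding in $\cY$ is the identity on $\fh$, and
\begin{equation}\label{A4}
\cB(y)=\cJ(y)+\tfrac14\hbar[y,C_\fh],\qquad \Delta'\cB(y)=\hbar[y\ot1,\Omega_\fh].
\end{equation}
For each $\zeta\in\fz$ there is a counit, that is, an algebra map $\epsilon_\zeta$ to $\CC[\hbar]$, with $\epsilon_\zeta(X)=(\zeta,X)$ and $\epsilon_\zeta(\cB(y))=0$.
\end{Theorem}

The case $\theta=\id$ needs more notation. Define multilinear maps from $\fg$ to $U(\fg)$ by
\begin{align*}
M(x;y,y')&=\tfrac1{12}\big([y,[y',x]]+[y',[y,x]]\big),\\
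L(x,x';y,y')&=[x,M(x';y,y')]+[x',M(x;y,y')],\\
N(x,x';y,y')&=\tfrac1{12}E+\{x,M(x';y,y')\}+\{x',M(x;y,y')\},\\
K(x,x';y,y')&=\tfrac16E+N(x,x';y,y')+\{y,M(y';x,x')\}+\{y',M(y;x,x')\},
\end{align*}
where $E=\{[x,y],[x',y']\}+\{[x,y'],[x',y]\}$. Write their values on basis vectors as
\[
M_{a;bc}=M^i_{a;bc}x_i,\quad L_{ab;cd}=L^i_{ab;cd}x_i,\quad
N_{ab;cd}=N^{ij}_{ab;cd}\{x_i,x_j\},\quad K_{ab;cd}=K^{ij}_{ab;cd}\{x_i,x_j\},
\]
with the last two symmetric in $i,j$. These are the tensors $m,\ell,n,k$ of \cite{BR17}. The form displayed there is obtained by substituting $M(x;y,y')=\frac18[[x,y],y']-\frac12M(y';x,y)$, which follows from the Jacobi identity. Finally, let $h=\phi+2\psi$ and $\bar h=\phi-\psi$, where
\[
\psi_a^{bcd}=\tfrac1{12}\big(\al_a^{jd}\al_j^{bc}+\al_a^{jc}\al_j^{bd}\big),\qquad
\phi_a^{bcd}=\tfrac14\fc^{-1}\Sym_{bcd}\big(\al_a^{jk}\al_j^{dr}\al_k^{bs}\al_{sr}^{c}\big).
\]

\begin{Theorem}[{\cite[Theorem~5.6]{BR17}}]\label{T:B}
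Let $\theta=\id$. Up to isomorphism, $(\cH,\tau)$ has exactly one homogeneous quantization. It has generators $x$ of degree $0$ and $\cG(x)$ of degree $2$, linear in $x\in\fg$, and the defining relations
\begin{gather}
xy-yx=[x,y],\qquad [x,\cG(y)]=\cG([x,y]),\label{B1}\\
\al_{(ab}^{d}[\cG(x_{c)}),\cG(x_d)]=\hbar^2\Psi_{abc}^{ijk}\{x_i,x_j,\cG(x_k)\}
+\hbar^4\big(\Phi_{abc}^{ijk}\{x_i,x_j,x_k\}+\bar\Phi_{abc}^{ijklm}\{x_i,x_j,x_k,x_l,x_m\}\big).\label{B2}
\end{gather}
The coefficients are
\begin{align*}
\Psi_{abc}^{ijk}&=\al_{(ab}^{d}\al_{c)r}^{k}\bar h_d^{rij}-\al_{dr}^{k}\al_{(ab}^{d}\bar h_{c)}^{rij},\\
\bar\Phi_{abc}^{ijklm}&=\tfrac15\big(\al_{rs}^{i}\al_{(ab}^{d}h_{c)}^{rjk}h_d^{slm}-\Psi_{abc}^{jkr}h_r^{ilm}\big),\qquad
\Phi_{abc}^{ijk}=\tfrac13\Sym_{ijk}\big(\al_{(ab}^{d}\Pi_{c)d}^{ijk}-\Xi_{abc}^{ijk}\big),
\end{align*}
where
\begin{align*}
\Pi_{cd}^{ijk}&=h_c^{epq}h_d^{frs}\al_{ef}^{i}K_{pq;rs}^{jk}\\
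&\qquad+\big(\tfrac12\bar h_c^{jpq}\bar h_d^{krs}L_{pq;rs}^{i}+h_c^{epk}\bar h_d^{frs}M_{e;rs}^{i}\al_{pf}^{j}
-\bar h_c^{epq}h_d^{frk}M_{f;pq}^{i}\al_{re}^{j}+(j\leftrightarrow k)\big),\\
\Xi_{abc}^{ijk}&=\Psi_{abc}^{pqr}h_r^{ist}N_{pq;st}^{jk}
+\big({-}\tfrac16\Psi_{abc}^{pqr}h_r^{stk}\al_{ps}^{i}\al_{tq}^{j}+\Psi_{abc}^{pjr}\bar h_r^{kst}M_{p;st}^{i}+(j\leftrightarrow k)\big).
\end{align*}
The embedding in $\cY$ is the identity on $\fg$, and
\begin{gather}
\cG(x)=\fc^{-1}[\cJ([x,x^e]),\cJ(x_e)]+\tfrac14\hbar[\cJ(x),C_\fg],\qquad
\Delta'\cG(x)=\hbar[\cJ(x)\ot1,\Omega_\fg]+\hbar^2Q(x),\label{B3}\\
Q(x_a)=\tfrac14\big([\st(x_a),\Omega_\fg]+\fc^{-1}[\st([x_a,x^e]),\st(x_e)]\big)
=h_a^{bcd}\,x_b\ot\{x_c,x_d\}+\bar h_a^{bcd}\,\{x_c,x_d\}\ot x_b.\label{B4}
\end{gather}
The counit vanishes on all generators.
\end{Theorem}

\begin{Remark}\label{R:rule}
The relations \eqref{A2} follow a simple rule. Let $\rho\in\fr_n$ with $n=2$ or $3$. Evaluate $\rho$ in the Lie algebra $\fg[u]\ot S(\fh)$ by the substitution
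\begin{equation}\label{subst}
B(y)\mapsto yu\ot1+y^\la\ot X_\la,\qquad y^\la=[y,X^\la],
\end{equation}
and write the component in $\fg[u]\ot S^2(\fh)$ as $e^{\la\mu}u^{n-2}\ot X_\la X_\mu$. The rule is
\begin{equation}\label{rule}
\rho(\cB)=\tfrac13\hbar^2\{X_\la,X_\mu,e^{\la\mu}\}\quad(n=2),\qquad
\rho(\cB)=\hbar^2\{X_\la,X_\mu,\cB(e^{\la\mu})\}\quad(n=3).
\end{equation}
Indeed, for the monomials $B_{pq}$ and $B_{pqr}$ the substitution gives, respectively,
\[
e^{\la\mu}=[Y_p^\mu,Y_q^\la],\qquad
e^{\la\mu}=[[Y_p^\la,Y_q^\mu],Y_r]+[[Y_p,Y_q]^\la,Y_r^\mu].
\]
The coordinates of these elements are \eqref{A3}, up to the irrelevant symmetrization in $\la,\mu$. So \eqref{rule} is equivalent to \eqref{A2}.
\end{Remark}

\section{A coideal subalgebra of $\cY(\mathfrak{sl}_3)$}\label{S:6}

Take $\fg=\mathfrak{sl}_3$ with the trace form. Let $\fh\cong\mathfrak{gl}_2$ have the basis $\mathsf e=E_{12}$, $\mathsf f=E_{21}$, $\mathsf h=E_{11}-E_{22}$, $\mathsf k=E_{11}+E_{22}-2E_{33}$. The element $[B(E_{23}),[B(E_{23}),B(E_{31})]]$ lies in $\fr_3$. The substitution \eqref{subst} sends $B(E_{23})$ and $B(E_{31})$ to the matrices
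\[
a=\big(u+\tfrac12(\mathsf h-\mathsf k)\big)E_{23}-\mathsf fE_{13},\qquad
b=\big(u+\tfrac12(\mathsf h+\mathsf k)\big)E_{31}+\mathsf fE_{32},
\]
whose entries commute. Since $a^2=0$ and $ba=-\mathsf{fk}\,E_{33}$, we get $[a,[a,b]]=2\mathsf{fk}\,a$. The quadratic component is $2\mathsf{fk}\,E_{23}u$, so \eqref{rule} reads
\[
[\cB(E_{23}),[\cB(E_{23}),\cB(E_{31})]]=2\hbar^2\{\mathsf f,\mathsf k,\cB(E_{23})\}.
\]
This agrees with \cite[Section~6.3]{BR17}.

\section{Proofs}\label{S:7}

\subsection{A proof of Proposition~\ref{P:cl}}\label{S:cl}

(a) For $w\in\ff$ put
\[
\beta_0(w)=[w,X^\al]\ot X_\al-X_\al\ot[w,X^\al]\in\tf\ot\tf .
\]
Since $\ff$ is free, there is a unique $1$-cocycle $\beta\colon\ff\to\tf\ot\tf$ that agrees with $\beta_0$ on $B(V)$. It has three properties. Each is proved by comparing two cocycles on the generators.

First, $\beta(w)-\beta_0(w)\in\ff\ot\ff$. Indeed, by the Jacobi identity $\beta_0$ is a cocycle modulo the submodule $\ff\ot\ff$.

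Second, let $\mathsf b\colon\tf\ot\tf\to\tf$ be the Lie bracket. It is a module map, so $\mathsf b\beta$ is a derivation, just as for a Lie bi-algebra. We have $\mathsf b\beta_0=2C$, which equals $\sd\fc$ on $B(V)$ by \eqref{eig}. Hence $\mathsf b\beta=n\fc$ on $\ff_n$.

Third, in the module of rational functions of $u_1,u_2$ with values in $\fg\ot\fg$,
\[
(\pi\ot\pi)\beta(w)=\Big[\pi(w)\ot1+1\ot\pi(w),\ \frac{(u_1^2+u_2^2)\Omega_\fh+2u_1u_2\Omega_\fm}{u_1^2-u_2^2}\Big].
\]
The right side is a cocycle, being a coboundary. For $w=B(y)$ both sides equal $u_1^\sd\st(y)-u_2^\sd\st'(y)$, by \eqref{inv} if $\theta\ne\id$ and by $\st'=-\st$ if $\theta=\id$.

Now let $\rho\in\fr_n$. The map $\pi\ot\pi$ kills $\beta(\rho)$ by the third property, and kills $\beta_0(\rho)$ because $\fr$ is an ideal. By the first property, $\beta(\rho)-\beta_0(\rho)\in\fr\ot\ff+\ff\ot\fr$. Applying $\mathsf b$ gives $n\fc\rho-2C\rho\in[\ff,\fr]$.

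(b) Suppose that $\fr_n\ne[\ff,\fr]_n$. Since $\ff_n=[B(V),\ff_{n-\sd}]$, the $\fh$-module $\ff_n/[\ff,\fr]_n$ is a quotient of $V\ot\cH_{n-\sd}$. By (a), $\frac12n\fc$ is an eigenvalue of $C$ on this tensor product.

Let $W,W'\subset\fg$ be irreducible $\fh$-modules with highest weights $\gamma,\gamma'$. The largest eigenvalue of $C$ on $W\ot W'$ is attained at the highest weight $\gamma+\gamma'$, and equals $C|_W+C|_{W'}+2(\gamma,\gamma')$. Each of $\gamma,\gamma'$ is zero or the restriction of a root of $\fg$, so $(\gamma,\gamma')\le\fc/3$ by \eqref{root}. Therefore
\[
\frac n2\le
\begin{cases}
\frac12+\frac12+\frac23&\text{if $\theta\ne\id$ and $n$ is even},\\[2pt]
\frac12+1+\frac23&\text{if $\theta\ne\id$ and $n$ is odd},\\[2pt]
1+1+\frac23&\text{if $\theta=\id$, when $n$ is even}.
\end{cases}
\]
This leaves $n=2$, $3$ and $4$, respectively. In all other degrees $\fr_n=[\ff,\fr]_n$, and (b) follows by induction on $n$.\qed

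\subsection{A proof of the co-action formulas}

From now on $\cB(y)$ and $\cG(x)$ denote the elements of $\cY$ defined by the first formulas in \eqref{A4} and \eqref{B3}. When $\theta=\id$ we also write $\cB$ for $\cG$. The map $\cB\colon V\to\cY_\sd$ is $\fh$-equivariant, and $\cB(y)$ lifts $yu^\sd$. So we have a graded homomorphism
\[
\varphi\colon U(\tf)[\hbar]\to\cY,\qquad X\mapsto X,\quad B(y)\mapsto\cB(y),
\]
which reduces to $\pi$. Let $\cT$ be its image. The reduction of $\cT$ in $U(\fg[u])$ is $U(\cH)$.

If $\theta\ne\id$, then $\Delta'\cJ(y)=\frac12\hbar(\st(y)-\st'(y))$ by \eqref{inv}, and $\Delta'[y,C_\fh]=2(\st(y)+\st'(y))$. This proves \eqref{A4}.

Let $\theta=\id$. The tensor $\st(x)=[x,x^e]\ot x_e$ is skew, so the Jacobi identity gives
\begin{equation}\label{half}
[[x,x^e],[x_e,y]]=\tfrac12[[[x,x^e],x_e],y]=\tfrac12\fc\,[x,y].
\end{equation}
Consequently $[[x,x^e]\ot1,\st(x_e)]=\frac12\fc\,\st(x)=[1\ot[x,x^e],\st(x_e)]$. Put $\cK(x)=\fc^{-1}[\cJ([x,x^e]),\cJ(x_e)]$, and let $\cJ_1$ and $\cJ_2$ apply $\cJ$ to the first and second factor of $\fg\ot\fg$. Then
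\begin{align*}
\Delta'\cK(x)&=\tfrac12\hbar(\cJ_1+\cJ_2)\st(x)+\tfrac14\hbar^2\fc^{-1}[\st([x,x^e]),\st(x_e)],\\
\Delta'[\cJ(x),C_\fg]&=2(\cJ_1-\cJ_2)\st(x)+\hbar[\st(x),\Omega_\fg].
\end{align*}
This proves \eqref{B3}, with $Q$ given by the first expression in \eqref{B4}.

By \eqref{tens}, both commutators in that expression lie in $\fg\ot S^2(\fg)+S^2(\fg)\ot\fg$. The first is skew under the flip and the second is symmetric. Regard their components in $\fg\ot S^2(\fg)$ as trilinear forms in $y,y',y''$. The first commutator gives $6(x_a,M(y;y',y''))$, which is $6\psi_a$. The second, with its factor $\fc^{-1}$, gives
\[
\omega(y;y',y'')=\fc^{-1}\big(y,[[[x_a,x^e],y'],[x_e,y'']]\big),
\]
whose full symmetrization is $4\phi_a$. By invariance and \eqref{half},
\[
\omega(y;y',y'')-\omega(y';y,y'')=-\fc^{-1}\big([y,y'],[[x_a,x^e],[x_e,y'']]\big)=\tfrac12\big(x_a,[[y,y'],y'']\big).
\]
As $\omega$ is symmetric in $y',y''$, it follows that $\omega=4\phi_a+2\psi_a$. Hence $\frac14(\omega+6\psi_a)=h_a$ and $\frac14(\omega-6\psi_a)=\bar h_a$, which proves \eqref{B4}.\qed

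\medskip
In both cases $\Delta(\cT)\subset\cY\ot\cT$. The elements $z\in\cT$ with $\Delta'z\in\hbar\cY\ot\cT$ are closed under commutators and include the generators. Thus
\begin{equation}\label{lie}
\Delta'\varphi(\tf)\subset\hbar\cY\ot\cT .
\end{equation}

\subsection{A proof of flatness}\label{S:flat}

The relations of $\cY$ are built from the bracket and the form, so $\theta$ extends to a $\CC[\hbar]$-linear automorphism of $\cY$ with $\theta(\cJ(x))=\cJ(\theta x)$. There is also a $\CC[\hbar]$-linear anti-automorphism with $x\mapsto-x$ and $\cJ(x)\mapsto\cJ(x)$: it negates both sides of the relation of degree two and fixes both sides of the relation of degree three. Composing the two gives an anti-automorphism
\[
\iota\colon\cY\to\cY,\qquad \iota(x)=-\theta x,\qquad \iota(\cJ(x))=\cJ(\theta x).
\]
By \eqref{A4} and \eqref{B3}, $\iota$ negates $\fh$ and $\cB(V)$. Modulo $\hbar$, it acts on $\fg[u]$ as $-\hat\theta$. Therefore $\iota$ preserves $\cT$, and
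\begin{equation}\label{sign}
\iota=-1\ \text{ on }\varphi(\tf),\qquad \bar\iota=+1\ \text{ on }\cM .
\end{equation}

\begin{Lemma}[{\cite[Lemma~2.1]{Lu26}}]\label{L:prim}
If $z\in U(\fg[u])$ and $\Delta'z\in U(\fg[u])\ot U(\cH)$, then $z\in U(\cH)\oplus\cM$.
\end{Lemma}

\begin{proof}
View $z$ as a polynomial in bases of $\cH$ and $\cM$, and let $z_m$ be its part of PBW degree $m\ge2$. The component of $\Delta'z$ in $S^{m-1}(\fg[u])\ot\cM$ is $\sum_i\partial z_m/\partial e_i\ot e_i$, where $\{e_i\}$ is the basis of $\cM$. It vanishes, so $z_m\in S(\cH)$.
\end{proof}

\begin{Proposition}\label{P:flat}
We have $\cT\cap\hbar\cY=\hbar\cT$, and $\cT$ is a homogeneous quantization of $(\cH,\tau)$.
\end{Proposition}

\begin{proof}
Assume the equality in degrees less than $n$. In those degrees, $\hbar^jw\in\cT$ implies $w\in\cT$. The same holds for $\cY\ot\cT$, as one sees by expanding the left factor in a homogeneous basis. The kernel of $U(\tf)\to U(\cH)$ is generated by $\fr$. So the equality in degree $n$ follows if $\varphi(\rho)\in\hbar\cT$ for all $\rho\in\fr_n$.

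Suppose that this fails for some $\rho$. Since $\varphi(\rho)\in\hbar\cY$, we can write
\[
\varphi(\rho)=\hbar a+\hbar^kw,\qquad a\in\cT_{n-1},\quad w\in\cY_{n-k},\quad 1\le k\le n,
\]
with $k$ as large as possible. Then $\bar w\notin U(\cH)$, for otherwise we could move a lift of $\bar w$ into $a$ and increase $k$.

By \eqref{lie}, $\hbar^{k-1}\Delta'w\in(\cY\ot\cT)_{n-1}$, and so $\Delta'w\in\cY\ot\cT$. Lemma~\ref{L:prim} gives $\bar w=b+e$ with $b\in U(\cH)$ and $0\ne e\in\cM$. By \eqref{sign}, $\hbar^{k-1}(w+\iota w)=-(a+\iota a)\in\cT_{n-1}$, and so $w+\iota w\in\cT$. Reducing modulo $\hbar$, we get $b+\bar\iota b+2e\in U(\cH)$. Thus $e=0$, a contradiction.

This proves condition 2) of Definition~\ref{D:q}, and condition 1) was shown above. For 3), let $T$ be the reduction of $\hbar^{-1}\Delta'Z$. By 1) and 2), $T\in U(\fg[u])\ot U(\cH)$. Also $T-T^{21}=\delta(x)=\tau(x)-\tau(x)^{21}$. So $T-\tau(x)$ is symmetric, and therefore lies in $U(\cH)\ot U(\cH)$.
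\end{proof}

\subsection{The shape of the relations}

Choose a graded $\fh$-equivariant lift $\fg[u]\to\cY$ that maps $\cH$ into $\varphi(\tf)$. If $\theta=\id$, let it send $xu$ to $\cJ(x)$. Taking symmetrized products of lifts gives an $\fh$-equivariant $\CC[\hbar]$-linear map
\[
\sigma\colon S(\fg[u])[\hbar]\to\cY .
\]
It is bijective, since it is so modulo $\hbar$. By Proposition~\ref{P:flat} it maps $S(\cH)[\hbar]$ onto $\cT$. Let $\pr_m\colon\cY\to S^m(\fh)[\hbar]$ be $\sigma^{-1}$ followed by the projection along all other monomials, and put $\pr=\sum_{m\ge2}\pr_m$.

\begin{Lemma}\label{L:shape}
For $\rho\in\fr_n$, the element $\sigma^{-1}\varphi(\rho)$ lies in $\hbar^2S(\cH)[\hbar^2]$ and has only odd PBW degrees. If $n=2\sd$ or $n=3$, it has no part of PBW degree one.
\end{Lemma}

\begin{proof}
By Proposition~\ref{P:flat}, it lies in $\hbar S(\cH)[\hbar]$. The automorphism $\theta$ acts by $(-1)^j$ on $\varphi(\tf_j)$, and hence on the image under $\sigma$ of the elements of $S(\cH)$ of degree $j$. So only even powers of $\hbar$ occur. By \eqref{sign}, $\iota$ acts on $\sigma(S^m(\cH))$ by $(-1)^m$ and on $\varphi(\rho)$ by $-1$. So only odd $m$ occur.

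The part of PBW degree one defines an $\fh$-module map $\fr_n\to\cH[\hbar]$. By \eqref{eig}, the eigenvalues of $C$ on the target are less than $\sd\fc\le\frac12n\fc$. By Proposition~\ref{P:cl}(a), the map is zero if it vanishes on $[\ff,\fr]_n$. For $n=2\sd$ this space is zero. For $n=3$ it is $[B(V),\fr_2]$. The commutator of $\cB(y)$ with a symmetrized product of $m$ elements of $\fh$ is a sum of symmetrized products of $m$ generators. So the case $n=3$ follows from the case $n=2$.
\end{proof}

It remains to find the parts of PBW degree at least three. We use Euler's identity in the following form:
\begin{equation}\label{euler}
\text{for $z\in S^{m+1}(\fh)$, multiplication sends $(\pr_1\ot\pr_m)\Delta z$ to $(m+1)z$.}
\end{equation}

\subsection{A proof of relations \eqref{A2}}

Let $\theta\ne\id$ and $\rho\in\fr_n$ with $n=2$ or $3$. By Lemma~\ref{L:shape}, $\varphi(\rho)=\hbar^2\sigma(z)$, where $z\in S(\cH)$ has degree $n-2$ and PBW degrees at least three. We compute $(\id\ot\pr)\Delta'\varphi(\rho)$ modulo $\hbar^3$. To do so, substitute
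\[
B(y)\mapsto\big(\cB(y)\ot1+1\ot\cB(y)\big)+\hbar\,\st(y)
\]
in $\rho$, and sort the terms by the number of factors $\st$.

The terms without $\st$ add up to $\varphi(\rho)\ot1+1\ot\varphi(\rho)$, which is subtracted in $\Delta'$. Terms with three factors $\st$ are divisible by $\hbar^3$.

A term with one factor $\st$ is a combination of iterated commutators of elements $\cB(y)\ot1+1\ot\cB(y)$ with an element of $\hbar\,\fm\ot\fh$. It therefore lies in $\hbar\cY\ot\varphi(\tf)$. Now $\varphi(\tf)=\sigma(\cH)+\varphi(\fr)$, where $\pr$ kills $\sigma(\cH)$ and $\varphi(\fr)\subset\hbar^2\cT$. So these terms contribute multiples of $\hbar^3$.

Terms with two factors $\st$ carry $\hbar^2$, and their coefficients may be computed in $U(\fg[u])^{\ot2}$. Those containing $1\ot\cB(y)$ have a right factor of positive degree and are killed by $\pr$. In the others the right factor is $X_\la X_\mu$, which $\pr$ sends to the commutative product. What remains is exactly the quadratic component of the substitution \eqref{subst}:
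\[
(\id\ot\pr)\Delta'z=e^{\la\mu}u^{n-2}\ot X_\la X_\mu .
\]

If $n=2$, then $z\in S(\fh)$, and \eqref{euler} gives $z=\frac13e^{\la\mu}X_\la X_\mu$. If $n=3$, then $z=(Y_pu)z^p$ with $z^p\in S^{\ge2}(\fh)$. The component of $\Delta'z$ in $\fm u\ot S(\fh)$ is $Y_pu\ot z^p$, so $z=(e^{\la\mu}u)X_\la X_\mu$. This proves \eqref{rule}, and hence \eqref{A2}.\qed

\subsection{A proof of relation \eqref{B2}}

Let $\theta=\id$ and $\rho=\rho_{abc}$. By Lemma~\ref{L:shape},
\begin{equation}\label{z}
\varphi(\rho)=\hbar^2\sigma(z)+\hbar^4z',\qquad z\in S(\fg)\cdot\fg u^2,\quad z'\in S(\fg),
\end{equation}
where $z$ and $z'$ have odd PBW degrees at least three. The coproduct of $\varphi(\rho)$ is obtained from
\begin{equation}\label{DG}
\Delta\cG(x)=\cG(x)\ot1+1\ot\cG(x)+\hbar\,\cJ_1\st(x)+\hbar^2Q(x).
\end{equation}
Let $W$ be the $\CC[\hbar]$-span of the products of elements of $\fg$ with exactly one factor from $\cJ(\fg)+\cG(\fg)$. Reordering such a product gives only products of the same kind. So $W$ is spanned by symmetrized products, and every $\pr_m$ kills it.

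\emph{The term $z$.} Apply $\pr$ to the left factor of $\Delta\varphi(\rho)$, and project the right factor onto $\cG(\fg)[\hbar]$ by means of $\sigma$. In a commutator of two expressions \eqref{DG}, only the commutators of $1\ot\cG$ with the $\bar h$-part of $Q$ survive. Indeed, in every other term the right factor lies in $U(\fg)[\hbar]$, or the left factor lies in $\CC[\hbar]\ot_\CC(\CC+\fg+\cJ(\fg))$. The contribution to $\Delta[\cG(x_c),\cG(x_d)]$ is
\[
\hbar^2\big(\al_{cr}^{k}\bar h_d^{rij}-\al_{dr}^{k}\bar h_c^{rij}\big)\{x_i,x_j\}\ot\cG(x_k).
\]
Comparing with \eqref{z} modulo $\hbar^3$, we get $\sigma(z)=\Psi_{abc}^{ijk}\{x_i,x_j,\cG(x_k)\}$.

\emph{The term $z'$.} First, $\pr_1[\cJ(x),\cJ(y)]=0$ for all $x,y\in\fg$. To see this, regard it as a $\fg$-module map from $\Lambda^2\fg\cong\fr_4\oplus\fg$ to $\fg[\hbar]$. It vanishes on $\fr_4$, where $C=2\fc$ by Proposition~\ref{P:cl}(a). It vanishes on the other summand because $\cK(x)=\cG(x)-\frac14\hbar[\cJ(x),C_\fg]\in W$.

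Now apply $\pr_1\ot\pr_m$, with $m\ge2$, to the coproduct of \eqref{z}. Expand with \eqref{DG} and \eqref{tens}. On the left side, every term not coming from $[Q,Q]$ has a tensor factor in $W$, a tensor factor equal to $1$, a right factor in $\fg$, or a left factor $[\cJ(x),\cJ(y)]$. All such terms are killed. In $\Delta\sigma(z)$, every term not containing $Q$ has a tensor factor in $W$. Therefore
\begin{equation}\label{zp}
(\pr_1\ot\pr_m)\Delta z'=(\pr_1\ot\pr_m)\Big(\al_{(ab}^{d}[Q(x_{c)}),Q(x_d)]-\Psi_{abc}^{pqr}\{\Delta x_p,\Delta x_q,Q(x_r)\}\Big).
\end{equation}
By \eqref{euler}, this identity in $U(\fg)^{\ot2}$ determines $z'$.

\emph{The coefficients.} For $x,y\in\fg$ we have the PBW decompositions
\begin{align*}
\{x,y^2\}&=\{x,y,y\}+M(x;y,y),\\
\{x^2,y^2\}&=\{x,x,y,y\}+K(x,x;y,y),\\
[x^2,y^2]=2[x,\{x,y^2\}]&=4\{x,y,[x,y]\}+L(x,x;y,y),\\
\{x,x,y^2\}=\{x^2,y^2\}-\tfrac16[x,[x,y^2]]&=\{x,x,y,y\}+N(x,x;y,y).
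\end{align*}
In the first two, the antipode shows that only every second PBW degree occurs. Their lower terms are read off from $\pr_m(e^xe^y)=Z^m/m!$, where $Z=x+y+\frac12[x,y]+\frac1{12}([x,[x,y]]+[y,[y,x]])+\cdots$ is the Baker--Campbell--Hausdorff series. The last two follow from the first two.

Polarize these formulas and use \eqref{tens}. The part of $[Q(x_c),Q(x_d)]$ in $\fg\ot S^{\ge2}(\fg)$ is
\begin{multline*}
h_c^{epq}h_d^{frs}[x_e,x_f]\ot\big(\{x_p,x_q,x_r,x_s\}+K_{pq;rs}\big)+\bar h_c^{epq}\bar h_d^{frs}L_{pq;rs}\ot\{x_e,x_f\}\\
+h_c^{epq}\bar h_d^{frs}M_{e;rs}\ot[\{x_p,x_q\},x_f]+\bar h_c^{epq}h_d^{frs}M_{f;pq}\ot[x_e,\{x_r,x_s\}].
\end{multline*}
Next, the identity $\{A,A,D\}=\{A,\{A,D\}\}+\frac1{12}[A,[A,D]]$, valid in any associative algebra, gives
\[
\{\Delta x,\Delta x,a\ot b\}=\{x,x,a\}\ot b+a\ot\{x,x,b\}+2\{x,a\}\ot\{x,b\}+\tfrac16[x,a]\ot[x,b].
\]
Since $\Psi_{abc}^{pqr}$ is symmetric in $p,q$, the part of $\Psi_{abc}^{pqr}\{\Delta x_p,\Delta x_q,Q(x_r)\}$ in $\fg\ot S^{\ge2}(\fg)$ is
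\[
\Psi_{abc}^{pqr}\Big(h_r^{ist}x_i\ot\big(\{x_p,x_q,x_s,x_t\}+N_{pq;st}\big)
+\tfrac16h_r^{ist}[x_p,x_i]\ot[x_q,\{x_s,x_t\}]+2\bar h_r^{kst}M_{p;st}\ot\{x_q,x_k\}\Big).
\]
In these two expressions the components in $\fg\ot S^2(\fg)$ are $\Pi_{cd}^{ijk}x_i\ot\{x_j,x_k\}$ and $\Xi_{abc}^{ijk}x_i\ot\{x_j,x_k\}$, respectively. So \eqref{zp} and \eqref{euler} give $\Phi$ for $m=2$, give $\bar\Phi$ for $m=4$, and show that $z'$ has no other terms. This proves \eqref{B2}.\qed

\subsection{Completeness of the relations and uniqueness}

\emph{Completeness.} Let $\tilde\cT$ be the algebra defined by \eqref{A1} and \eqref{A2}, or by \eqref{B1} and \eqref{B2}. We have constructed a graded surjection $\tilde\cT\to\cT$; let $I$ be its kernel. By Proposition~\ref{P:cl}(b), $\tilde\cT/\hbar\tilde\cT=U(\cH)$. This embeds in $\cY/\hbar\cY$, so $I\subset\hbar\tilde\cT$. As $\cY$ is torsion-free, $I=\hbar I$. The grading is non-negative, so $I=0$.

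\emph{The counit.} For $\theta=\id$, restrict the counit of $\cY$. For $\theta\ne\id$, the assignment $\epsilon_\zeta$ respects \eqref{A1} and the relation of degree three. On the right side of the relation of degree two it gives an $\fh$-invariant linear function of $\rho\in\fr_2$. This function is zero, because $C=\fc\ne0$ on $\fr_2$.

\emph{Uniqueness.} We argue as in \cite{Lu26}. Let $\cT'$ be any homogeneous quantization of $(\cH,\tau)$. Then $\cT'_0=U(\fh)$. Choose an $\fh$-equivariant map $\cB'\colon V\to\cT'_\sd$ such that $\cB'(y)$ lifts $yu^\sd$. The algebra $\cT'$ is generated by $\fh$ and $\cB'(V)$, since this is true modulo $\hbar$.

Write $\cB'=\cB+\hbar D$ with $D\colon V\to\cY_{\sd-1}$. By conditions 1) and 2), both $\hbar^{-1}\Delta'\cB'(y)$ and $\hbar^{-1}\Delta'\cB(y)$ reduce to elements of $U(\fg[u])\ot U(\cH)$. So Lemma~\ref{L:prim} applies to the reduction of $D(y)$, and gives
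\[
D(y)\in U(\fh)\oplus\fm\quad(\theta\ne\id),\qquad D(y)\in\hbar U(\fg)\oplus\cJ(\fg)\quad(\theta=\id).
\]
The first summand lies in $\cT'$, so we may remove that component of $D$ by changing $\cB'$.

If $\theta=\id$, Schur's lemma gives $\cB'(x)=\cG(x)+2s\hbar\cJ(x)$ for some $s\in\CC$. By \eqref{B3}, $\varkappa_s\cG(x)=\cB'(x)+s^2\hbar^2x$. So $\varkappa_s$ is an isomorphism $\cT\to\cT'$.

If $\theta\ne\id$, then \eqref{schur} gives $\cB'(y)=\cB(y)+\hbar(sy+[y,\zeta])$ for some $s\in\CC$ and $\zeta\in\fz$. Consider the graded homomorphism $\eta=(\varkappa_s\ot\epsilon_\zeta)\Delta\colon\cT\to\cY$. By \eqref{A4},
\[
\eta(X)=X+(\zeta,X),\qquad \eta(\cB(y))=\cB'(y),
\]
so its image is $\cT'$. It reduces to an automorphism of $U(\cH)$, and so it is injective by the argument used for completeness. Co-associativity gives $\Delta\eta=(\varkappa_s\ot\eta)\Delta$. Thus $\eta$ is an isomorphism of quantizations. This completes the proof of Theorems~\ref{T:A} and~\ref{T:B}.\qed

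\begin{thebibliography}{99}\small

\bibitem{BC12} Belliard S., Cramp\'e N., Coideal algebras from twisted Manin triples, \textit{J.~Geom. Phys.} \textbf{62} (2012), 2009--2023, arXiv:1202.2312.

\bibitem{BR17} Belliard S., Regelskis V., Drinfeld J presentation of twisted Yangians, \textit{SIGMA} \textbf{13} (2017), 011, arXiv:1401.2143. Formulas and numbering refer to the arXiv version.

\bibitem{Che84} Cherednik I.V., Factorizing particles on a half line, and root systems, \textit{Theoret. and Math. Phys.} \textbf{61} (1984), 977--983.

\bibitem{DMS01} Delius G.W., MacKay N.J., Short B.J., Boundary remnant of Yangian symmetry and the structure of rational reflection matrices, \textit{Phys. Lett.~B} \textbf{522} (2001), 335--344.

\bibitem{Dri85} Drinfeld V.G., Hopf algebras and the quantum Yang--Baxter equation, \textit{Soviet Math. Dokl.} \textbf{32} (1985), 254--258.

\bibitem{GL76} Garland H., Lepowsky J., Lie algebra homology and the Macdonald--Kac formulas, \textit{Invent. Math.} \textbf{34} (1976), 37--76.

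\bibitem{GWX25} Gautam S., Wendlandt C., Xu S., On the uniqueness of Yangians, arXiv:2506.21904.

\bibitem{Hel78} Helgason S., Differential geometry, Lie groups, and symmetric spaces, Academic Press, New York, 1978.

\bibitem{HL26} Huang B., Lu K., Quasi-split iYangians: minimalistic presentations and coideal structures, arXiv:2609.08269.

\bibitem{Kos61} Kostant B., Lie algebra cohomology and the generalized Borel--Weil theorem, \textit{Ann. of Math.} \textbf{74} (1961), 329--387.

\bibitem{Lev93} Levendorski\u{\i} S.Z., On PBW bases for Yangians, \textit{Lett. Math. Phys.} \textbf{27} (1993), 37--42.

\bibitem{Lu25} Lu K., Minimalistic presentation and coideal structure of twisted Yangians, arXiv:2511.07136.

\bibitem{Lu26} Lu K., Classification of twisted Yangians as coideal subalgebras of Yangians, arXiv:2610.25003.

\bibitem{Mac02} MacKay N.J., Rational $K$-matrices and representations of twisted Yangians, \textit{J.~Phys.~A} \textbf{35} (2002), 7865--7876.

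\bibitem{MP07} M\"oseneder Frajria P., Papi P., Casimir operators, abelian subspaces and $\mathfrak u$-cohomology, arXiv:0705.2096.

\bibitem{Ols92} Olshanskii G.I., Twisted Yangians and infinite-dimensional classical Lie algebras, in Quantum Groups (Leningrad, 1990), \textit{Lecture Notes in Math.}, Vol.~1510, Springer, Berlin, 1992, 104--119.

\bibitem{Skl88} Sklyanin E.K., Boundary conditions for integrable quantum systems, \textit{J.~Phys.~A} \textbf{21} (1988), 2375--2389.

\end{thebibliography}
\end{document}
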